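\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Short Proof of the High Moment Asymptotics\\ for Strongly Diluted Wigner Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H^{(n,\rho)}$ be an $n\times n$ dilute Wigner matrix with bounded, symmetrically distributed entries, about $\rho$ of which are non-zero in each row. O.~Khorunzhiy determined the asymptotics of $M_{2s}^{(n,\rho)}=\E\Tr(H^{(n,\rho)})^{2s}$ for $s=\lfloor\chi\rho\rfloor$, small $\chi>0$, $\rho\to\infty$ and $\rho=o(n^{1/5})$.

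We give a short, self-contained proof of this theorem that needs no classification of walks. The moment is a matrix element of a power of a deterministic operator, which we analyse with one quadratic form inequality and one trial vector. The proof works for $\rho=o(n^{1/2})$. It also shows that $M_{2s}^{(n,\rho)}/(n\rt_s)\to e^{\chi V_4}$, where $\rt_s$ is the Catalan number and $V_4$ is the fourth moment of the undiluted entries. One more paragraph extends the result to $\rho=n^\alpha$ for all $0<\alpha<2/3$, the range conjectured by Khorunzhiy.
\end{abstract}

\vskip 0.3cm
{\it Running title:} High Moments of Strongly Diluted Matrices

\section{Introduction, main results and discussion}

Since Wigner's proof of the semicircle law \cite{W}, expected traces of powers have been a basic tool in the study of large random matrices. Powers of fixed order describe the bulk of the spectrum, and powers of growing order describe its edge. Sinai and Soshnikov \cite{SS,S} reached the order $n^{2/3}$ for $n\times n$ Wigner matrices, by sorting closed walks according to their self-intersections.

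This paper concerns the dilute ensemble. Let $H=H^{(n,\rho)}$ be the real symmetric $n\times n$ matrix with zero diagonal and
\begin{equation}\label{model}
H_{ij}=a_{ij}b_{ij},\qquad
b_{ij}=\begin{cases}\rho^{-1/2}&\text{with probability }\rho/n,\\ 0&\text{otherwise,}\end{cases}
\qquad i<j .
\end{equation}
All the variables $a_{ij},b_{ij}$, $i<j$, are independent. The $a_{ij}$ have a common symmetric law, which does not depend on $n$, with moments $V_{2l}=\E a_{ij}^{2l}$. We write
$$
M_{2s}^{(n,\rho)}=\E\Tr H^{2s},\qquad \rt_s=\frac{(2s)!}{s!\,(s+1)!}.
$$

Khorunzhiy studied these moments for weak dilution in \cite{K3} and for strong dilution in \cite{K}. In the latter regime $s$ is proportional to $\rho$, and the fourth moment $V_4$ enters the leading term. The proof in \cite{K} is the only one we know. It controls walks with cycles by means of coloured diagrams, reduction procedures and exponential estimates for Catalan trees. It then treats the tree-like walks by a recursive decomposition into blocks.

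Our aim is to obtain the same theorem without any of these constructions. We work in the limit
\begin{equation}\label{limit}
n\to\infty,\qquad \rho=\rho_n\to\infty,\qquad \rho=o(n^{1/2}),\qquad s=\lfloor\chi\rho\rfloor ,
\end{equation}
where $\chi>0$ is fixed.

\begin{theorem}\label{main}
Let $V_2=1$, let $|a_{ij}|\le U$ almost surely, and let $0<\chi<\chi_0=1/(128U^2)$. Then, in the limit \eqref{limit},
\begin{equation}\label{value}
\frac{1}{n\rt_s}M_{2s}^{(n,\rho)}\longrightarrow e^{\chi V_4}
\end{equation}
and
\begin{equation}\label{equiv}
M_{2s}^{(n,\rho)}=n\,\hat m_s^{(\rho)}(1+o(1)).
\end{equation}
Here $F_\rho(z)=\sum_{s\ge0}\hat m_s^{(\rho)}z^s$ is the power series with $\hat m_0^{(\rho)}=1$ that satisfies
\begin{equation}\label{gf}
F_\rho(z)=1+zF_\rho(z)^2+\frac{V_4}{\rho}\,\frac{z^2}{(1-zF_\rho(z))^4}.
\end{equation}
\end{theorem}

\begin{theorem}\label{ext}
Theorem \ref{main} remains true if the condition $\rho=o(n^{1/2})$ is replaced by $\rho^{3/2}\log\rho=o(n)$.
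\end{theorem}

\noindent{\it Remarks}

1. Theorem 1.1 of \cite{K} states, for $\rho=o(n^{1/5})$ and $\chi$ below a constant depending on $U$, the relation \eqref{equiv} and the bound
$$
\limsup \frac{1}{n\rt_s}M_{2s}^{(n,\rho)}\le 4e^{16\chi V_4}.
$$
Both assertions are contained in Theorem \ref{main}. We do not study the finer error terms discussed in Remark 4 of \cite{K}.

2. Remark 1 of \cite{K} indicates that the method used there can reach $\rho=o(n^{1/2})$, and conjectures the result for $\rho=n^\alpha$, $0<\alpha<2/3$. Theorem \ref{ext} proves this conjecture. Its proof plays no part in that of Theorem \ref{main}.

3. Lemma \ref{lagr} gives a closed formula for $\hat m_s^{(\rho)}$ and shows that $\hat m_s^{(\rho)}/\rt_s\to e^{\chi V_4}$. The corresponding lower bound was conjectured in Section 5.2 of \cite{K}.

\vskip 0.3cm
In spectral terms, the factor $e^{\chi V_4}$ is the limit of $(1+V_4/2\rho)^{2s}$, so it reflects a displacement of the edge from $2$ to $2+V_4/\rho$. Lee and Schnelli \cite{LS} found this displacement in the local law for sparse matrices whose mean degree grows as a power of $n$. For Erd\H os--R\'enyi graphs it also appears in the expansions of moments of fixed order by Enriquez and M\'enard \cite{EM} and by Hainzl and de Panafieu \cite{HP}. We use none of these results.

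Our starting point is not new. It is to replace each independent entry by its Jacobi matrix, which turns the random matrix into a deterministic operator. In the physics of disordered systems this is Mookerjee's augmented space \cite{Mo}. The closest recent work is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{B}. They bound norms of Gaussian matrices by splitting such an operator into creation and annihilation parts and restricting it to polynomials of low degree. A related argument for the SYK model is given in \cite{BKM}. The preprint \cite{TS} uses the compression to polynomials of bounded degree to estimate norms of matrices with independent entries. Estimating a resolvent through components of low degree is also a known technique for particle systems \cite{LQSY}.

The present problem requires the edge to precision $o(1/\rho)$, together with the polynomial factor in the moments. What we add for this purpose is the following.
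\begin{itemize}
\item Theorem \ref{form} is a quadratic form inequality. Steps to fresh vertices leave a surplus on the states whose current vertex is not a leaf. All other creation steps end in such states, and the surplus absorbs them. Cycles, multiple edges and vertices of high degree are thus handled together.
\item Lemma \ref{res} computes the resolvent near the edge from an explicit trial vector, made of paths with at most one double edge. The same surplus controls the error.
\end{itemize}
Besides the three-term recurrence for orthogonal polynomials, Theorem \ref{main} relies on two textbook results: the continuity theorem for Laplace transforms and Lagrange inversion. Each is stated where it is used.

\section{Trajectories, states and operator representation}

Throughout, the entries satisfy the assumptions of Theorem \ref{main}. In particular $1\le V_4\le U^2$.

The variable $X=H_{12}$ is symmetric, with $|X|\le U/\sqrt\rho$, $\E X^2=1/n$ and $\E X^4=V_4/(n\rho)$. Its orthonormal polynomials satisfy
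$$
Xp_k=\beta_{k+1}p_{k+1}+\beta_kp_{k-1},\qquad \beta_k\ge0,\quad \beta_0=0 .
$$
If $X$ takes only $N$ values, we put $\beta_k=0$ for $k\ge N$. Let $J=(J_{kl})_{k,l\ge0}$ be the symmetric matrix whose only non-zero entries are $J_{k-1,k}=J_{k,k-1}=\beta_k$. Then $\E X^l=(J^l)_{00}$ for all $l$. The cases $l=2,4$ and the identity $\beta_k=\E Xp_{k-1}p_k$ give
\begin{equation}\label{beta}
\beta_1^2=\frac1n,\qquad \beta_2^2=\frac{V_4}{\rho}-\frac1n,\qquad \beta_k^2\le\frac{U^2}{\rho}.
\end{equation}

Fix an integer $h\ge1$. A {\it state} is a pair $(x,\omega)$, where $x\in\{1,\dots,n\}$ and $\omega$ is a loopless multigraph on $\{1,\dots,n\}$ with at most $h$ edges. We call $x$ the {\it current vertex}, and the number of edges $|\omega|$ the {\it level}. We write $\omega_{xy}$ for the multiplicity of the edge $xy$ and $d_\omega(y)$ for the degree of $y$. Levels and degrees are counted with multiplicity.

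Consider the finite-dimensional real Euclidean space with an orthonormal basis $|x,\omega\ra$ indexed by the states. Put $\Omega=|1,\emptyset\ra$, and let $Q$ be the projection onto the states of level $h$. Define $A|x,\omega\ra=0$ if $|\omega|=h$, and
\begin{equation}\label{A}
A|x,\omega\ra=\sum_{y\ne x}\beta_{\omega_{xy}+1}\,|y,\omega+xy\ra\qquad\text{if }|\omega|<h .
\end{equation}
Finally, set
$$
\CH=\CH_h=A+A^*,\qquad m_k^{(h)}=\la\Omega,\CH_h^{2k}\Omega\ra .
$$
The entries of $\CH$ are non-negative, and each step of $\CH$ changes the level by $\pm1$. In particular, $\la\Omega,\CH^k\Omega\ra=0$ for odd $k$.

\begin{lemma}\label{rep}
We have $M_{2s}^{(n,\rho)}=n\,m_s^{(s)}$.
\end{lemma}

\begin{proof}
A sequence of $2s$ steps from $\Omega$ to $\Omega$ never rises above level $s$, so the cutoff $h=s$ can be ignored. Without the cutoff, $\CH$ moves the current vertex from $x$ to any $y\neq x$ and applies $J$ to the coordinate $\omega_{xy}$. Consider a trajectory $1=i_0,i_1,\dots,i_{2s}=1$ of the current vertex that passes each edge $e$ exactly $l_e$ times. It contributes
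$$
\prod_e(J^{l_e})_{00}=\prod_e\E X^{l_e}=\E H_{i_0i_1}\cdots H_{i_{2s-1}i_{2s}} .
$$
Summing over the trajectories gives $\E(H^{2s})_{11}$, which equals $M_{2s}^{(n,\rho)}/n$ by symmetry.
\end{proof}

\section{Steps of non-tree type}

\subsection{Classification of states and steps}

Call $(x,\omega)$ a {\it leaf} if $d_\omega(x)=1$. The vertex $x$ then has a unique neighbour $y$, and we call the state $(y,\omega-xy)$ the {\it parent} of the leaf. There are three types of states:
\begin{itemize}
\item type 0: states that are not leaves, among them $\Omega$;
\item type 1: leaves whose parent is not a leaf;
\item type 2: leaves whose parent is a leaf, that is, $d_\omega(x)=1$ and $d_\omega(y)=2$.
\end{itemize}
Let $P_0,P_1,P_2$ be the corresponding orthogonal projections, and write $f_i=P_if$.

Split the sum \eqref{A} as $A=T+C+D$, where
\begin{itemize}
\item $T$ keeps the terms with $d_\omega(y)=0$ (an edge to a fresh vertex);
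\item $C$ keeps the terms with $d_\omega(y)\ge1$ and $\omega_{xy}=0$ (a new edge to an occupied vertex);
\item $D$ keeps the terms with $\omega_{xy}\ge1$ (a repeated edge).
\end{itemize}
Put $B=C+D$. The steps of $C$ and $D$ end at a vertex of degree at least two. Hence
\begin{equation}\label{ranges}
C=P_0C,\qquad D=P_0D,\qquad C^*\Omega=D^*\Omega=0 .
\end{equation}

The operator $T$ sends a state to a combination of leaves of which it is the parent. So $P_0T=0$, type 0 is sent to type 1, and types 1 and 2 are sent to type 2. Also, distinct states have orthogonal images. Thus $T^*T$ is diagonal, and its entry at a state of level less than $h$ is
$$
\frac1n\,\#\{y\ne x:\ d_\omega(y)=0\}\in\Big[1-\frac{2h}{n},\,1\Big].
$$
Consequently
\begin{equation}\label{iso}
\|T\|\le1,\qquad \|(1-T^*T)f\|\le\frac{2h}{n}\|f\|+\|Qf\| .
\end{equation}

\begin{lemma}\label{cs}
We have $\|C\|^2\le 4h/n$, $\|D\|^2\le4hU^2/\rho$ and
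\begin{equation}\label{Bbound}
\|Bf\|^2\le\Big(\frac{4h}{n}+\frac{3U^2}{\rho}\Big)\|f\|^2+\frac{4hU^2}{\rho}\big(\|f_0\|^2+\|f_1\|^2\big).
\end{equation}
If $f$ is supported on multigraphs with all degrees at most $4$, then $\|Df\|^2\le(20U^2/\rho)\|f\|^2$.
\end{lemma}

\begin{proof}
Let $R$ be one of $B,C,D$. The coordinate $(Rf)(y,\omega')$ is a sum of at most $d_{\omega'}(y)$ terms of the form $\beta_{\omega'_{xy}}f(x,\omega'-xy)$. Apply the Cauchy--Schwarz inequality to each coordinate and put $\omega=\omega'-xy$. This gives
$$
\|Rf\|^2\le\sum_{(x,\omega)}f(x,\omega)^2\sum_y\big(d_\omega(y)+1\big)\beta^2_{\omega_{xy}+1},
$$
where the inner sum runs over the steps kept in $R$.

All these $y$ have $d_\omega(y)\ge1$, so $\sum_y(d_\omega(y)+1)\le2\sum_yd_\omega(y)\le4h$. By \eqref{beta}, the steps of $C$ contribute at most $4h/n$ to the inner sum, and those of $D$ at most $4hU^2/\rho$.

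The steps of $D$ go only to neighbours of $x$. For a state of type 2 there is one neighbour, of degree $2$, so they contribute at most $3U^2/\rho$. If all degrees are at most $4$, they contribute at most $4\cdot5\,U^2/\rho$.
\end{proof}

\subsection{The quadratic form inequality}

\begin{theorem}\label{form}
Let $h\le\rho/(128U^2)$, and put $\Lambda_h=2+12U^2/\rho+16h/n$. Then for every $f$,
\begin{equation}\label{key}
\la f,\CH f\ra\le\Lambda_h\|f\|^2-\tfrac18\|P_0f\|^2 .
\end{equation}
In particular, $\|\CH\|\le\Lambda_h$.
\end{theorem}

\begin{proof}
We have $\la f,\CH f\ra=2\la f,Tf\ra+2\la f,Bf\ra$. Since $\|T\|\le1$,
\begin{align*}
2\la f,Tf\ra&=2\la f_1,Tf_0\ra+2\la f_2,T(f_1+f_2)\ra\\
&\le\big(\tfrac32\|f_0\|^2+\tfrac23\|f_1\|^2\big)+\big(\|f_1\|^2+2\|f_2\|^2\big)
=2\|f\|^2-\tfrac12\|f_0\|^2-\tfrac13\|f_1\|^2 .
\end{align*}
By \eqref{ranges}, \eqref{Bbound} and the inequality $16hU^2/\rho\le1/8$,
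\begin{align*}
2\la f,Bf\ra=2\la f_0,Bf\ra&\le\tfrac14\|f_0\|^2+4\|Bf\|^2\\
&\le(\Lambda_h-2)\|f\|^2+\tfrac38\|f_0\|^2+\tfrac18\|f_1\|^2 .
\end{align*}
Adding the two estimates gives \eqref{key}. The entries of $\CH$ are non-negative, so its norm equals its largest eigenvalue. This proves the last assertion.
\end{proof}

\section{Paths with one double edge and asymptotics of moments}

In this section $\rho\to\infty$ and the cutoff $h=h_n$ satisfies
\begin{equation}\label{hcond}
\sqrt\rho\,\log\rho\le h\le\frac{\rho}{128U^2},\qquad \frac hn=o\Big(\frac1\rho\Big).
\end{equation}
We put $c=13U^2$ and take $n$ large whenever needed.

\begin{theorem}\label{mom}
Under \eqref{hcond}, for fixed $\chi>0$ and $s=\lfloor\chi\rho\rfloor$ we have $m_s^{(h)}/\rt_s\to e^{\chi V_4}$.
\end{theorem}

\subsection{The resolvent near the edge}

\begin{lemma}\label{res}
Fix $\kappa>c$ and put $\lambda=2e^{\kappa/(2\rho)}$. Then
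$$
\la\Omega,(\lambda-\CH)^{-1}\Omega\ra=1-\sqrt{(\kappa-V_4)/\rho}+o(\rho^{-1/2}).
$$
\end{lemma}

\begin{proof}
Let $K=\lambda-\CH$. Since $\lambda\ge2+\kappa/\rho$, we have $\lambda-\Lambda_h\ge1/\rho$. So Theorem \ref{form} gives $K\ge\rho^{-1}+\frac18P_0$, and therefore
\begin{equation}\label{Kinv}
0\le K^{-1}\le8P_0+\rho\,(1-P_0).
\end{equation}
Define $\gamma\in(0,1)$ by $\gamma+\gamma^{-1}=\lambda-V_4/\rho$. Then
$$
\gamma=1-\sqrt{(\kappa-V_4)/\rho}+O(1/\rho),
$$
and $\gamma^h\le\rho^{-3}$, because $\kappa-V_4>12$ and $h\ge\sqrt\rho\log\rho$. It suffices to prove that $\la\Omega,K^{-1}\Omega\ra=\gamma+o(\rho^{-1/2})$.

\vskip0.2cm
{\it The trial vector.} Let $G=(\gamma^{-1}-T)^{-1}=\sum_{k\ge0}\gamma^{k+1}T^k$. Suppose that $f=P_0f$. Then $T^kf$ is supported on states that first reach type 0 after exactly $k$ passages to the parent. These vectors are therefore mutually orthogonal, and
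\begin{equation}\label{G1}
P_0Gf=\gamma f,\qquad \|Gf\|\le(1-\gamma^2)^{-1/2}\|f\|=O(\rho^{1/4})\|f\| .
\end{equation}
From $Gf=\gamma f+\gamma TGf$ and $T^*f=0$ we get $T^*Gf=\gamma T^*TGf$. Hence
\begin{equation}\label{G2}
(\gamma+\gamma^{-1}-T-T^*)Gf=f+\gamma(1-T^*T)Gf .
\end{equation}
Now put
$$
v=G\Omega,\qquad u=Dv,\qquad w=Gu,\qquad \psi=v+w=G(\Omega+u).
$$

The vector $v$ is supported on the states $(x,\omega)$ in which $\omega$ is a self-avoiding path from $1$ to $x$. On such a state of level $1,\dots,h-1$, the operator $D$ steps back along the last edge and doubles it, with coefficient $\beta_2$. This is then the only multiple edge, so $D^*$ can only undo that step. Thus
\begin{equation}\label{DD}
D^*u=D^*Dv=\beta_2^2\,(v-\gamma\Omega-Qv).
\end{equation}
In particular $\|u\|\le\beta_2\|v\|$. Since $u=P_0u$, relation \eqref{G1} gives
\begin{equation}\label{sizes}
\|v\|=O(\rho^{1/4}),\qquad\|u\|=O(\rho^{-1/4}),\qquad\|w\|=O(1),\qquad P_0\psi=\gamma(\Omega+u).
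\end{equation}
A multigraph in the support of $w$ is a path with its last edge doubled, together with a second path attached at one vertex. Its degrees are at most $4$, so $\|Dw\|=O(\rho^{-1/2})$ by Lemma \ref{cs}. Finally,
$$
Qv=\gamma^{h+1}T^h\Omega,\qquad Qw=\gamma^{h+1}\sum_{j+k=h-1}T^jDT^k\Omega .
$$
As $\|T\|\le1$ and $\|D\|\le1$, both vectors have norm $O(\rho^{-2})$.

\vskip0.2cm
{\it The residual.} By \eqref{ranges} and \eqref{sizes}, $B^*\psi=B^*P_0\psi=\gamma(C^*+D^*)u$. Also $B\psi=C\psi+u+Dw$. We apply \eqref{G2} with $f=\Omega+u$ to
$$
K=(\gamma+\gamma^{-1}-T-T^*)+\frac{V_4}{\rho}-B-B^* .
$$
The two terms $u$ cancel, and we obtain $K\psi=\Omega+r$, where $r=r'+r''$ and
\begin{align*}
r'&=-C\psi-Dw,\\
r''&=\gamma(1-T^*T)\psi-\gamma C^*u+\frac{V_4}{\rho}w+\Big(\frac{V_4}{\rho}v-\gamma D^*u\Big).
\end{align*}
Lemma \ref{cs} and \eqref{hcond} give $\|C\|=o(\rho^{-1/2})$. Together with \eqref{ranges}, this shows that
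\begin{equation}\label{r1}
r'=P_0r',\qquad\la\Omega,r'\ra=0,\qquad\|r'\|=o(\rho^{-1/4}).
\end{equation}
By \eqref{iso} and \eqref{sizes}, the first three terms of $r''$ have norms
$$
o(\rho^{-1})\,\rho^{1/4},\qquad o(\rho^{-1/2})\,\rho^{-1/4},\qquad O(\rho^{-1}).
$$
By \eqref{DD}, the last term equals $(V_4/\rho-\gamma\beta_2^2)v+\gamma\beta_2^2(\gamma\Omega+Qv)$. Here $V_4/\rho-\gamma\beta_2^2=o(\rho^{-1})$ by \eqref{beta}; this is the cancellation that determines the shift $V_4/\rho$. Therefore
\begin{equation}\label{r2}
\|r''\|=o(\rho^{-3/4}).
\end{equation}

\vskip0.2cm
{\it Conclusion.} Substituting $\Omega=K\psi-r$, we find
$$
\la\Omega,K^{-1}\Omega\ra=\la\psi,\Omega\ra-\la\psi,r\ra+\la r,K^{-1}r\ra .
$$
The first term equals $\gamma$. By \eqref{Kinv} and \eqref{sizes}--\eqref{r2}, the other two satisfy
\begin{align*}
|\la\psi,r\ra|&\le\|u\|\,\|r'\|+\|\psi\|\,\|r''\|=o(\rho^{-1/2}),\\
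0\le\la r,K^{-1}r\ra&\le8\|r\|^2+\rho\|r''\|^2=o(\rho^{-1/2}).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{mom}}

We follow the classical argument of Tauberian theorems for monotone densities. Put $\mu_k=4^{-k}m_k^{(h)}=4^{-k}\|\CH^k\Omega\|^2$. Since $\|\CH\|\le\Lambda_h\le2e^{c/(2\rho)}$,
\begin{equation}\label{mono}
\mu_{k+1}\le e^{c/\rho}\mu_k,\qquad k\ge0 .
\end{equation}
For $\kappa>c$, the Neumann series and Lemma \ref{res} give
$$
\Phi_n(\kappa):=\sum_{k\ge0}\mu_ke^{-\kappa k/\rho}=\lambda\la\Omega,(\lambda-\CH)^{-1}\Omega\ra=2-2\sqrt{(\kappa-V_4)/\rho}+o(\rho^{-1/2}).
$$
So the convex functions $\sqrt\rho\,(\Phi_n-2)$ converge on $(c,\infty)$ to the differentiable function $-2\sqrt{\kappa-V_4}$. By convexity their derivatives converge as well:
$$
\frac1{\sqrt\rho}\sum_{k\ge0}k\mu_ke^{-\kappa k/\rho}\longrightarrow\frac1{\sqrt{\kappa-V_4}}=\int_0^\infty e^{-\kappa t}q(t)\,dt,\qquad q(t)=\frac{e^{V_4t}}{\sqrt{\pi t}} .
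$$

We now use the continuity theorem \cite[Ch.~XIII.1, Theorem 2a]{F}: if the Laplace transforms of positive measures $\nu_n$ on $[0,\infty)$ converge for all $\kappa>c$ to the Laplace transform of $\nu$, then $\nu_n([0,t])\to\nu([0,t])$ whenever $\nu(\{t\})=0$. It yields, for $0<a<b$,
\begin{equation}\label{window}
\frac1{\sqrt\rho}\sum_{a\rho<k\le b\rho}k\mu_k\longrightarrow\int_a^bq(t)\,dt .
\end{equation}

Let $0<\delta<\chi$. By \eqref{mono}, we have $\mu_k\le e^{c\delta+o(1)}\mu_s$ for $\chi\rho<k\le(\chi+\delta)\rho$, and $\mu_s\le e^{c\delta}\mu_k$ for $(\chi-\delta)\rho<k\le\chi\rho$. Applying \eqref{window} to these two intervals gives
$$
e^{-c\delta}\,\frac{\int_\chi^{\chi+\delta}q(t)\,dt}{\int_\chi^{\chi+\delta}t\,dt}
\le\liminf\rho^{3/2}\mu_s\le\limsup\rho^{3/2}\mu_s\le
e^{c\delta}\,\frac{\int_{\chi-\delta}^\chi q(t)\,dt}{\int_{\chi-\delta}^\chi t\,dt}.
$$
Letting $\delta\to0$, we get $\rho^{3/2}\mu_s\to q(\chi)/\chi$. This means that $m_s^{(h)}\sim e^{\chi V_4}4^s/\sqrt{\pi s^3}$. By Stirling's formula $\rt_s\sim4^s/\sqrt{\pi s^3}$, and the theorem follows. \qed

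\subsection{Proof of Theorem \ref{main}}

In the limit \eqref{limit} with $\chi<\chi_0$, the choice $h=s$ satisfies \eqref{hcond}. Lemma \ref{rep} and Theorem \ref{mom} then give \eqref{value}. Relation \eqref{equiv} follows from \eqref{value} and Lemma \ref{lagr} below. \qed

\section{Auxiliary statements}

\subsection{Catalan numbers and the solution of (\ref{gf})}

\begin{lemma}\label{lagr}
Equation \eqref{gf} has a unique solution in formal power series. Its coefficients are
\begin{equation}\label{closed}
\hat m_s^{(\rho)}=\sum_{0\le p\le(s+1)/3}\frac{(2s)!}{p!\,(s+1-3p)!\,(s+2p)!}\Big(\frac{V_4}{\rho}\Big)^p .
\end{equation}
If $\rho\to\infty$ and $s=\lfloor\chi\rho\rfloor$ with $\chi>0$ fixed, then $\hat m_s^{(\rho)}/\rt_s\to e^{\chi V_4}$.
\end{lemma}

\begin{proof}
The coefficient of $z^s$ on the right of \eqref{gf} involves only the $\hat m_k^{(\rho)}$ with $k<s$. This gives existence and uniqueness.

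Put $\varepsilon=V_4/\rho$ and $S(\xi)=1+\xi+\varepsilon\xi^3$. Let $\xi=\xi(z)$ be the formal series defined by $\xi=zS(\xi)^2$, and let $F=(1+\varepsilon\xi^2)S(\xi)$. Then $zF=(\xi+\varepsilon\xi^3)/S=1-1/S$, and so
$$
F(1-zF)=1+\varepsilon\xi^2=1+\varepsilon z^2S^4=1+\varepsilon z^2(1-zF)^{-4}.
$$
Thus $F=F_\rho$.

The Lagrange inversion formula \cite[Section 5.4]{St} states that if $\xi=z\phi(\xi)$ with $\phi(0)\ne0$, then $[z^k]\Psi(\xi(z))=k^{-1}[\xi^{k-1}]\Psi'(\xi)\phi(\xi)^k$ for $k\ge1$. Taking $\phi=S^2$, $\Psi=1-1/S$ and $k=s+1$, we obtain
$$
\hat m_s^{(\rho)}=\frac1{s+1}[\xi^s]\,S'S^{2s}=\frac1{2s+1}[\xi^{s+1}]\,S^{2s+1}.
$$
The multinomial theorem turns this into \eqref{closed}. Dividing by $\rt_s$ gives
$$
\frac{\hat m_s^{(\rho)}}{\rt_s}=\sum_{0\le p\le(s+1)/3}\frac{\varepsilon^p}{p!}\cdot\frac{(s+1)s\cdots(s+2-3p)}{(s+1)(s+2)\cdots(s+2p)} .
$$
The last fraction has $3p$ factors in the numerator and $2p$ in the denominator. It is at most $s^p$, and for fixed $p$ it is asymptotic to $s^p$. Since $\varepsilon s\le\chi V_4$ and $\varepsilon s\to\chi V_4$, dominated convergence completes the proof.
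\end{proof}

\subsection{Proof of Theorem \ref{ext}}

Now let $\rho^{3/2}\log\rho=o(n)$. The cutoff $h_0=\lceil\sqrt\rho\log\rho\rceil$ satisfies \eqref{hcond}, and $h_0\le s$ for large $n$. By Lemmas \ref{rep} and \ref{lagr} and Theorem \ref{mom}, it suffices to show that $m_s^{(s)}-m_s^{(h_0)}=o(\rt_s)$.

We use Carne's argument \cite{C}. Let $Z_k$ be the position of a simple random walk on $\mathbb Z$ after $k$ steps, and let $\mathcal T_j$ be the Chebyshev polynomials of the first kind. Expanding $\cos^k\theta$ shows that $x^k=\E\mathcal T_{|Z_k|}(x)$. Take $h_0<h\le s$. Theorem \ref{form} gives $\|\mathcal T_j(\CH_h/\Lambda_h)\|\le1$. For $j<h$ we have $Q\,\mathcal T_j(\CH_h/\Lambda_h)\Omega=0$, since $j$ steps cannot reach level $h$. Hoeffding's inequality then gives, for $1\le k\le2s$,
$$
\|Q\CH_h^k\Omega\|\le\Lambda_h^k\,\Prob(|Z_k|\ge h)\le2\Lambda_h^k\,e^{-h^2/(4s)} .
$$
The difference $m_s^{(h)}-m_s^{(h-1)}$ is the total weight of the sequences of $2s$ steps from $\Omega$ to $\Omega$ whose highest level is $h$. All weights are non-negative, so
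\begin{align*}
0\le m_s^{(h)}-m_s^{(h-1)}&\le\sum_{k=1}^{2s}\la\CH_h^{2s-k}\Omega,Q\CH_h^k\Omega\ra\\
&\le4s\,4^s\exp\Big\{12U^2\chi+\frac{16hs}{n}-\frac{h^2}{4s}\Big\}.
\end{align*}
Since $s^2/n=o(h_0)$, for large $n$ we have $16hs/n\le h^2/(8s)$ for all $h>h_0$. Moreover $12U^2\chi<1$ and $h^2/(8s)\ge(\log\rho)^2$. Summing over $h_0<h\le s$, we conclude that
$$
0\le m_s^{(s)}-m_s^{(h_0)}\le4s^2\,4^s\,e^{1-(\log\rho)^2}=o(\rt_s).
$$
This proves Theorem \ref{ext}. \qed

\begin{thebibliography}{99}

\bibitem{B} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang, Matrix concentration and equivalent operators on Fock spaces, arXiv:2610.01982 (2026).

\bibitem{BKM} A. Basu, P. K. Kothari and S. Midha, Sharp bounds on ground state energy of the SYK model, arXiv:2607.27185 (2026).

\bibitem{C} T. K. Carne, A transmutation formula for Markov chains, {\it Bull. Sci. Math.} {\bf 109} (1985), 399--405.

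\bibitem{EM} N. Enriquez and L. M\'enard, Spectra of large diluted but bushy random graphs, arXiv:1310.8216 (2013).

\bibitem{F} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{HP} E.-M. Hainzl and \'E. de Panafieu, Tree walks and the spectrum of random graphs, arXiv:2405.08347 (2024).

\bibitem{K3} O. Khorunzhiy, On high moments and the spectral norm of large dilute Wigner random matrices, arXiv:1107.5724 (2011).

\bibitem{K} O. Khorunzhiy, On high moments of strongly diluted large Wigner random matrices, arXiv:1311.7021 (2013).

\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Superdiffusivity of asymmetric exclusion process in dimensions one and two, {\it Comm. Math. Phys.} {\bf 244} (2004), 455--481.

\bibitem{LS} J. O. Lee and K. Schnelli, Local law and Tracy--Widom limit for sparse random matrices, arXiv:1605.08767 (2016).

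\bibitem{Mo} A. Mookerjee, A new formalism for the study of configuration-averaged properties of disordered systems, {\it J. Phys. C} {\bf 6} (1973), L205--L208.

\bibitem{SS} Ya. Sinai and A. Soshnikov, A refinement of Wigner's semicircle law in a neighborhood of the spectrum edge for random symmetric matrices, {\it Funct. Anal. Appl.} {\bf 32} (1998), 114--131.

\bibitem{S} A. Soshnikov, Universality at the edge of the spectrum in Wigner random matrices, {\it Comm. Math. Phys.} {\bf 207} (1999), 697--733.

\bibitem{St} R. P. Stanley, {\it Enumerative Combinatorics}, Vol. 2, Cambridge University Press, 1999.

\bibitem{TS} Two-sided estimates for the spectral norm of matrices with independent entries, preprint, arXiv:2612.28522 (2026).

\bibitem{W} E. Wigner, Characteristic vectors of bordered matrices with infinite dimensions, {\it Ann. of Math.} {\bf 62} (1955), 548--564.

\end{thebibliography}

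\end{document}
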